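\documentclass{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{The Cost of Ordinal Envy-Freeness\\ in Random Assignment under Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a lottery over assignments of indivisible goods can be fair both before and after it is drawn, when the agents share a feasibility constraint. Without constraints, the probabilistic serial mechanism is sd-envy-free and can be implemented so that every outcome is envy-free up to one item. We show that this guarantee breaks down when each agent may take one item from each category. On some profiles, equal division is the only complete sd-envy-free random assignment, and every lottery implementing it can leave envy of $\Omega(\sqrt n)$ items, where $n$ is the number of agents. This bound is tight: $O(\sqrt n)$ items suffice under every strongly base orderable matroid. For mechanisms that see only rankings, no bound in terms of $n$ exists, even for four agents. Cardinal envy-freeness behaves differently. Under category constraints, with arbitrary valuations and a prime-power number of agents, there is an exactly envy-free lottery in which all but three items of every bundle are fixed in advance. Envy-freeness up to one item, however, cannot be added ex post, even for three submodular agents and two categories.
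\end{abstract}

\section{Introduction}
Lotteries make it possible to treat agents equally when goods cannot be divided. When agents report rankings of the items, the standard fairness requirement is \emph{sd-envy-freeness}: nobody envies anybody in expectation, whichever additive utilities lie behind the rankings. The probabilistic serial (PS) mechanism meets this requirement and is sd-efficient~\cite{BM,Kojima}.

The agents must also accept the outcome that is drawn. Aziz, Freeman, Shah, and Vaish~\cite{AFSV} showed that PS can be implemented so that every outcome is envy-free up to one item (EF1). Thus, in the unconstrained setting, one ordinal mechanism provides efficiency, ex ante fairness, and ex post fairness.

Course and shift assignments come with constraints. The simplest is a category constraint, such as one shift per day. Kawase, Sumita, and Yokoi~\cite{KSY} asked how much of the theory of PS survives under constraints. They proved that sd-envy-freeness and sd-efficiency can be incompatible under a common partition matroid. Their result does not measure the loss, and it does not concern fairness after the draw. One could still hope to keep both kinds of fairness. Indeed, running PS separately in each category is sd-envy-free, and Biswas and Barman~\cite{BB} proved that a deterministic EF1 assignment exists.

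This paper shows that the two guarantees cannot be combined, and determines the order of the gap between them. The cause is a rigidity of sd-envy-freeness. An agent who misses the best item of a category must take another item from it. For suitable rankings, this turns the inequalities that define sd-envy-freeness into equalities.

\subsection{Our contributions}
An assignment is \emph{complete} if it assigns all items. Let $k(n)$ be the least $k$ such that every instance with $n$ additive agents and a common partition matroid that admits a complete assignment has a complete sd-envy-free lottery whose outcomes are envy-free up to $k$ items (EF$k$). Our main result is
\[
k(n)=\Theta(\sqrt n).
\]
On the positive side, we prove the following.
\begin{itemize}
\item The upper bound $O(\sqrt n)$ holds for all strongly base orderable matroids, including nested quotas of any depth (Theorem~\ref{thm:upper}).
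\item If sd-envy-freeness is replaced by exact envy-freeness for given valuations, then three random items per bundle suffice under category constraints, for every prime power $n$. The valuations may be arbitrary. For monotone valuations, we also obtain a deterministic EF3 assignment (Theorem~\ref{thm:cardinal}).
\end{itemize}
Our impossibility results use only categories of capacity one.
\begin{itemize}
\item Sd-envy-freeness can force equal division, at the cost of a factor arbitrarily close to $n$ in the utility of every agent (Theorem~\ref{thm:collapse}).
\item It can force ex post envy of $\Omega(\sqrt n)$ items. This remains true if its inequalities are relaxed by $o(\sqrt n)$ and $o(n^{3/2})$ items are discarded (Theorem~\ref{thm:lower}).
\item No ordinal mechanism with complete outcomes guarantees EF$k$ for a constant $k$, even for four agents and without any ex ante requirement (Theorem~\ref{thm:ordinal}).
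\item With three agents and two categories, ex post EF1 is incompatible with sd-envy-freeness for additive valuations, and with cardinal envy-freeness for submodular valuations (Theorem~\ref{thm:three}).
\end{itemize}

\subsection{Related work}
Cookson, Ebadian, and Shah~\cite{CES} combine ex ante envy-freeness with relaxations of EF1 for goods with copies. Without constraints, sd-envy-freeness is known to conflict with the stronger ex post notion EFX~\cite{KPVVY}. Ordinal EF1 has been studied in temporal fair division~\cite{temporal} and together with market values~\cite{BELS}, where impossibility results for one item appear. The bound in Theorem~\ref{thm:ordinal} grows with the number of items.

For deterministic assignments, EF1 under a common matroid is known for identical additive valuations~\cite{BLRT}, and for three additive agents when the matroid is laminar~\cite{CS}. For arbitrary valuations, Dupr\'e la Tour~\cite{D} treats three agents under laminar constraints, and proposes extending such results through highly connected complexes of assignments. Balanced assignments for a prime-power number of agents are treated in~\cite{DI,CRDS}. Theorem~\ref{thm:cardinal} follows this topological approach, which goes back to~\cite{AK}. We use a product of permutohedra, together with the constraint method of Blagojevi\'c, Frick, and Ziegler~\cite{BFZ}.

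Our other tools come from discrepancy theory. Recursive halving is due to Doerr and Srivastav~\cite{DS}, and the passage from discrepancy to EF$k$ is due to Manurangsi and Suksompong~\cite{MS}. Bu and Tao~\cite{BT} study fair implementations of equal division and other truthful rules without constraints. The lower bounds for multicolor discrepancy in~\cite{CLS,MM} use random sets and replicated items, respectively. We combine these devices because a lottery requires a bound on average over the agents, rather than for one agent per outcome.

\section{Model}
Let $N=[n]=\{1,\dots,n\}$ be the set of agents, with $n\ge2$, and let $E$ be a set of $m$ items. All agents have the same family $\cF\subseteq2^E$ of feasible sets, and $(E,\cF)$ is a matroid. Its maximal feasible sets are its \emph{bases}. In a \emph{partition matroid}, the items are divided into categories, and a set is feasible if it respects the capacity of each category.

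An \emph{assignment} is a list $A=(A_1,\dots,A_n)$ of disjoint feasible sets. We always assume that a complete assignment exists. A \emph{lottery} is a probability distribution over assignments. It is complete if all assignments in its support are complete. We write $\pi_{ie}=\Pr[e\in A_i]$, and $x(S)=\sum_{e\in S}x(e)$ for any vector $x$. \emph{Equal division} means $\pi_{ie}=1/n$ for all $i$ and $e$.

Each agent has a strict ranking $\succ_i$ of $E$. An additive utility $u_i\colon E\to\R_{>0}$ is \emph{consistent} with $\succ_i$ if it induces this ranking. An \emph{upper set} of agent $i$ is an initial segment of $\succ_i$, possibly empty. In Theorems~\ref{thm:cardinal} and~\ref{thm:three} we also consider general valuations $v_i\colon\cF\to\R$. A valuation is \emph{monotone} if adding items never lowers it.

\subsection{Desirable properties}
\begin{definition}[ex ante fairness]
For $\eta\ge0$, a lottery is \emph{$\eta$-sd-envy-free} if $\pi_i(U)\ge\pi_j(U)-\eta$ for all $i,j\in N$ and all upper sets $U$ of $i$. It is \emph{sd-envy-free} if this holds with $\eta=0$. It is \emph{envy-free} for valuations $(v_i)$ if $\E[v_i(A_i)]\ge\E[v_i(A_j)]$ for all $i,j\in N$.
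\end{definition}

Since the constraint is common, this notion of sd-envy-freeness agrees with that of~\cite{KSY}.

\begin{definition}[ex post fairness]
An assignment is \emph{EF$k$} if, for all $i,j\in N$, some $X\subseteq A_j$ with $|X|\le k$ satisfies $v_i(A_i)\ge v_i(A_j\setminus X)$. It is \emph{weakly EF$k$} if this holds when $A_i$ may also be replaced by any $B\in\cF$ with $|B\setminus A_i|\le k$. A lottery has one of these properties \emph{ex post} if every assignment in its support has it.
\end{definition}

For an upper set $U$ of agent $i$ and $0<\varepsilon<1$, define the \emph{threshold utility}
\[
u_i(e)=\mathbf 1[e\in U]+\frac{\varepsilon}{m^2}\,|\{e'\in E: e\succeq_i e'\}|.
\]
It is consistent with $\succ_i$, and $|B\cap U|\le u_i(B)\le|B\cap U|+\varepsilon$ for all $B\subseteq E$. Hence, if agent $i$ has this utility, then for every $j$,
\begin{equation}\label{eq:count}
|A_j\cap U|-|A_i\cap U|\le
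\begin{cases}
k&\text{if $A$ is EF$k$},\\
2k&\text{if $A$ is weakly EF$k$}.
\end{cases}
\end{equation}

\section{Related Properties of Matroids}
A matroid is \emph{strongly base orderable} if, for any bases $B$ and $B'$, there is a bijection $\varphi\colon B\to B'$ such that $(B\setminus X)\cup\varphi(X)$ is a base for all $X\subseteq B$. All gammoids have this property. They include partition, laminar, and transversal matroids~\cite{Schrijver}. Throughout this section, $(E,\cF)$ is strongly base orderable.

\begin{lemma}\label{lem:pairs}
The union of two feasible sets can be divided into classes of size at most two such that every set containing at most one item from each class is feasible.
\end{lemma}
\begin{proof}
Extend the two sets to bases $B$ and $B'$, and take $\varphi$ as above. This map fixes every $x\in B\cap B'$. Otherwise, taking $X=\{\varphi^{-1}(x)\}$ would give a base of size $|B|-1$. Thus the sets $\{x,\varphi(x)\}$, $x\in B$, partition $B\cup B'$, and choosing one item from each gives a base. Restrict these classes to the union of the two given sets.
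\end{proof}

We use Spencer's theorem in its standard form for any number of vectors. In this section, $\|\cdot\|$ is the maximum norm.

\begin{proposition}[Spencer~\cite{Spencer}]\label{prop:spencer}
There is an absolute constant $C$ such that any finite family of vectors $x_\ell\in[-1,1]^d$ admits signs $s_\ell\in\{-1,1\}$ with $\|\sum_\ell s_\ell x_\ell\|\le C\sqrt d$.
\end{proposition}

The next lemma extends this to any number of feasible parts, with only a constant loss.

\begin{lemma}\label{lem:balance}
Let $w\colon E\to[0,1]^d$, and let $Y$ be a union of $t$ feasible sets. Then $Y$ has a partition into feasible sets $Y_1,\dots,Y_t$ with $\|w(Y_j)-w(Y)/t\|\le30C\sqrt d$ for all $j$.
\end{lemma}
\begin{proof}
Put $\gamma=C\sqrt d$. Let $\Delta_t$ be the least error that can be guaranteed for all unions of $t$ feasible sets, so that $\Delta_1=0$. For $t\ge2$, put
\[
a=\lfloor t/2\rfloor,\qquad b=t-a,\qquad\Delta=\max\{\Delta_a,\Delta_b\},\qquad\mu=w(Y)/t.
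\]
Split $Y$ into a union $L$ of $a$ feasible sets and a union $R$ of $b$ feasible sets so as to minimize
\[
\rho=\|w(L)-a\mu\|=\|w(R)-b\mu\|.
\]
Partition $L$ and $R$ into $a$ and $b$ feasible sets, respectively, with error at most $\Delta$.

We claim that $\rho\le\Delta+2\gamma$. If $t$ is even, let $X=Y$. If $t$ is odd, set aside one part $Z$ of $R$ and let $X=Y\setminus Z$; here $\|w(Z)-\mu\|\le\Delta+\rho/b$. In both cases, $X$ is a union of $2a$ disjoint feasible sets, and
\[
\|w(X)/2-a\mu\|\le(\Delta+\rho)/2.
\]
Group these sets into $a$ pairs and apply Lemma~\ref{lem:pairs} to each pair. Associate the vector $w(x)-w(x')$ with a class $\{x,x'\}$, and $w(x)$ with a class $\{x\}$. Apply Proposition~\ref{prop:spencer} to all these vectors together. Send $x$ to the left if its sign is positive and to the right otherwise, and send $x'$ to the opposite side. Each pair becomes a feasible left set and a feasible right set. The union $L'$ of the left sets satisfies $\|w(L')-w(X)/2\|\le\gamma$. Since $(L',Y\setminus L')$ is an admissible split, minimality gives $\rho\le\gamma+(\Delta+\rho)/2$. This proves the claim.

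Every part of $L$ or $R$ has weight within $\Delta+\rho/a$ of $\mu$. Writing $F_t=\Delta_t+2\gamma$, we obtain
\[
F_t\le(1+1/a)\max\{F_a,F_b\}.
\]
In particular, $F_1=2\gamma$ and $F_2\le4\gamma$. For $t\ge3$, we have $b-1\le a$ and $b-1\le(t-1)/2$, and so $2/(b-1)\ge1/a+2/(t-1)$. Using $1+1/a\le\exp(1/a)$, induction gives
\[
F_t\le4\gamma\exp\bigl(2-2/(t-1)\bigr)<30\gamma\qquad(t\ge2).\qedhere
\]
\end{proof}

\section{Existence Results}

\subsection{Sd-envy-free lotteries}
We first find a partition whose parts are nearly equal in the eyes of every agent, and then hand out the parts at random.

\begin{theorem}\label{thm:upper}
For additive utilities and a common strongly base orderable matroid, there is a complete lottery that induces equal division and is ex post EF$k$ with $k=O(\sqrt n)$. In particular, this lottery is sd-envy-free.
\end{theorem}
\begin{proof}
Let $\Delta=\lceil30C\sqrt{2n}\rceil$. For each agent $i$, let $T_i$ consist of her $\min\{m,3n\Delta\}$ best items, and let $\tau_i$ be the least utility of an item in $T_i$. Define two weights for $i$. The first is the indicator of $T_i$. The second equals $u_i/\tau_i$ outside $T_i$ and zero on $T_i$. Apply Lemma~\ref{lem:balance} to these $2n$ weights to obtain a partition $Y_1,\dots,Y_n$ of $E$.

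Each part contains at most $4\Delta$ items of $T_i$. We claim that $u_i(Y_j)\ge u_i(Y_\ell\setminus T_i)$ for all $i,j,\ell$. This is clear if $T_i=E$. Otherwise, each part contains at least $2\Delta$ items of $T_i$, and
\[
u_i(Y_\ell\setminus T_i)\le u_i(Y_j\setminus T_i)+2\Delta\tau_i\le u_i(Y_j).
\]
Thus every bijection between agents and parts gives an EF$k$ assignment with $k=4\Delta$. Choose one of the $n$ cyclic shifts uniformly at random.
\end{proof}

The marginals of this lottery do not depend on the reported utilities, so the resulting mechanism is also strategy-proof in expectation.

\subsection{Envy-free lotteries for given valuations}
Much less randomness is needed if envy-freeness is required for only one profile of valuations.

\begin{theorem}\label{thm:cardinal}
Suppose that $n$ is a prime power and the common constraint is a partition matroid.
\begin{enumerate}
\item[(i)] For arbitrary valuations, there are a complete envy-free lottery and sets $C_1,\dots,C_n$ such that every assignment in the support satisfies $C_j\subseteq A_j$ and $|A_j\setminus C_j|\le3$ for all $j$. If the valuations are monotone, this lottery is ex post weakly EF3.
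\item[(ii)] For monotone valuations, there is a complete EF3 assignment.
\end{enumerate}
\end{theorem}

We first set up the space of assignments. A category of capacity $q$ has at most $nq$ items. Split it into at most $q$ \emph{blocks} of size at most $n$. Fill each block to size $n$ with dummy items, which the valuations ignore, and number its items by $[n]$. Let $r$ be the number of blocks. It suffices to give one item from each block to each of $n$ \emph{positions}, and then match agents to positions.

Let $Q\subseteq\R^n$ be the permutohedron, that is, the convex hull of all permutations of $(1,\dots,n)$. A vertex $x$ of $Q$ gives item $x_j$ of a block to position $j$. Hence a vertex of $Q^r$ is a complete assignment to positions. Position $j$ is \emph{open} in a block on a face $F$ of $Q^r$ if its item from that block varies over the vertices of $F$. Let $o_j(F)$ be the number of such blocks, and let $C_j(F)$ be the set of items that $j$ receives at all vertices of $F$.

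A face of $Q$ corresponds to an ordered partition $(J_1,\dots,J_t)$ of the positions. Its vertices give the first $|J_1|$ items to $J_1$, the next $|J_2|$ items to $J_2$, and so on. Its dimension is $\sum_h(|J_h|-1)$, and the open positions are those in parts of size at least two. Therefore
\begin{equation}\label{eq:open}
\sum_{j}o_j(F)\le2\dim F\qquad\text{for every face $F$ of $Q^r$}.
\end{equation}

Write $n=p^a$ and identify the positions with the group $G=(\mathbb Z_p)^a$. This group permutes the positions by translation, and thereby acts on $Q^r$. We use the following Borsuk--Ulam theorem.

\begin{proposition}[Volovikov~\cite{Vol}]\label{prop:vol}
Let $V$ be a $d$-dimensional real representation of $G=(\mathbb Z_p)^a$ in which no nonzero vector is fixed by all of $G$. Every continuous equivariant map from a finite $(d-1)$-connected simplicial $G$-complex to $V$ has a zero.
\end{proposition}

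\begin{lemma}\label{lem:chain}
Let $f_{ij}(F)$ be real numbers, indexed by agents $i$, positions $j$, and nonempty faces $F$ of $Q^r$, such that $f_{i,g+j}(gF)=f_{ij}(F)$ for all $g\in G$. Then there are faces $F_1\subset\dots\subset F_t$, positive weights $\alpha_1,\dots,\alpha_t$ with sum one, and a bijection $\beta$ from agents to positions such that, for all $i$ and $j$,
\[
o_j(F_t)\le3\qquad\text{and}\qquad\sum_h\alpha_hf_{i,\beta(i)}(F_h)\ge\sum_h\alpha_hf_{ij}(F_h).
\]
\end{lemma}
\begin{proof}
Let $K$ be the barycentric subdivision of the union of the faces of $Q^r$ of dimension at most $2n-2$. Since $Q^r$ is contractible, $K$ is $(2n-3)$-connected. A point $z\in K$ is a chain of faces with positive weights summing to one. Extend $f_{ij}$ to $K$ by taking weighted averages. Let $b_j(z)$ be the total weight of the faces $F$ in the chain with $o_j(F)\ge4$.

Fix $\varepsilon>0$. For each agent $i$, let $(P_{ij}(z))_j$ be the probability vector proportional to
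\[
\max\Bigl\{0,\ f_{ij}(z)-\max_\ell f_{i\ell}(z)+\varepsilon\Bigr\}.
\]
Put $c_j(z)=\sum_iP_{ij}(z)$. Subtracting the mean coordinate from each of $b(z)$ and $c(z)$ gives a continuous equivariant map from $K$ to $W\oplus W$, where $W=\{x\in\R^n:\sum_jx_j=0\}$. This representation has dimension $2n-2$. It has no nonzero fixed vector, since $G$ is transitive on positions. By Proposition~\ref{prop:vol}, both $b(z)$ and $c(z)$ are constant vectors at some point $z$.

Let $F$ be the largest face in the chain of $z$. By \eqref{eq:open}, $\sum_jo_j(F)\le4n-4$, so some position $j$ has $o_j(F)\le3$. The same holds on all subfaces of $F$. Hence $b_j(z)=0$, and so $b(z)=0$.

Since $c(z)$ is constant with sum $n$, the matrix $P(z)$ is doubly stochastic. Its support contains a bijection $\beta$, for which $f_{i,\beta(i)}(z)\ge f_{ij}(z)-\varepsilon$ for all $i,j$. Let $\varepsilon\to0$ along a sequence on which $\beta$ is constant and $z$ converges. The limit satisfies $b=0$ and the inequalities without error. Its chain has the required properties.
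\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cardinal}]
For (i), let $f_{ij}(F)$ be the average value to agent $i$ of the bundle at position $j$, over the vertices of $F$. Apply Lemma~\ref{lem:chain}. Choose $F_h$ with probability $\alpha_h$, choose a vertex of $F_h$ uniformly, and give agent $i$ the bundle at position $\beta(i)$. The inequalities of the lemma say exactly that this lottery is envy-free. All outcomes are vertices of $F_t$, so we may take $C_i=C_{\beta(i)}(F_t)$.

Suppose that the valuations are monotone, and let $B_i$ be the best bundle that $i$ receives in the support. Then
\[
v_i(B_i)\ge\E[v_i(A_i)]\ge\E[v_i(A_j)]\ge v_i(C_j).
\]
Every outcome satisfies $|B_i\setminus A_i|\le3$ and $|A_j\setminus C_j|\le3$, and is therefore weakly EF3.

For (ii), apply Lemma~\ref{lem:chain} with $f_{ij}(F)=v_i(C_j(F))$. Take any vertex of the smallest face $F_1$, and let $A_i$ be its bundle at position $\beta(i)$. We have $A_i\supseteq C_{\beta(i)}(F_h)\supseteq C_{\beta(i)}(F_t)$ for all $i$ and $h$. By monotonicity,
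\[
v_i(A_i)\ge\sum_h\alpha_hv_i\bigl(C_{\beta(i)}(F_h)\bigr)
\ge\sum_h\alpha_hv_i\bigl(C_{\beta(j)}(F_h)\bigr)
\ge v_i\bigl(C_{\beta(j)}(F_t)\bigr).
\]
The last set is obtained from $A_j$ by removing at most three items. Deleting the dummy items preserves all conclusions.
\end{proof}

\section{Impossibility Results}
Throughout this section, every category has $n$ items and capacity one. If an item is unassigned, some agent has no item from its category and could receive it. Thus completeness is the same as avoiding waste, and it follows from sd-efficiency.

\subsection{Mirrored profiles}
Suppose that there are $r$ categories. Category $c$ consists of a \emph{prize} $g_c$ and $n-1$ \emph{blanks}, which are listed in a fixed order.

\begin{definition}[mirrored profile]
Let $\sigma_i$ be an ordering of $[r]$ for each agent $i$. In the \emph{mirrored profile} of $(\sigma_i)$, agent $i$ first ranks the prizes in the order $\sigma_i$. She then ranks the blanks category by category, again in the order $\sigma_i$, using the fixed order within each category.
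\end{definition}

Given a lottery and $S\subseteq[r]$, let $a_j(S)$ and $b_j(S)$ be the expected numbers of prizes and blanks that agent $j$ receives from the categories in $S$. Let $d_j$ be the expected number of categories from which she receives nothing. Then $D=\sum_jd_j$ is the expected number of unassigned items.

\begin{lemma}\label{lem:mirror}
If a lottery is $\eta$-sd-envy-free on a mirrored profile, then for all agents $i,j$ and all prefixes $S$ of $\sigma_i$,
\[
a_j(S)-\eta\le a_i(S)\le a_j(S)+d_j+2\eta.
\]
In particular, $a_i(S)\le(|S|+D)/n+2\eta$.
\end{lemma}
\begin{proof}
The prizes of $S$ form an upper set of $i$, which gives the first inequality. All prizes together form an upper set of $j$. All prizes together with the blanks of $S$ form an upper set of $i$. Thus
\[
a_j([r])\ge a_i([r])-\eta
\qquad\text{and}\qquad
a_i([r])+b_i(S)\ge a_j([r])+b_j(S)-\eta.
\]
Adding these gives $b_i(S)\ge b_j(S)-2\eta$. The capacities give
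\[
a_i(S)+b_i(S)\le|S|\le a_j(S)+b_j(S)+d_j,
\]
and the second inequality follows. Averaging it over $j$ proves the last statement.
\end{proof}

\begin{theorem}\label{thm:collapse}
On a mirrored profile, a complete lottery is sd-envy-free if and only if it induces equal division. Consequently, for every $0<\varepsilon<1$, there is an instance in which a deterministic envy-free assignment gives every agent utility at least $1$, while every complete sd-envy-free lottery gives every agent expected utility at most $1/n+\varepsilon$.
\end{theorem}
\begin{proof}
Equal division is sd-envy-free. Conversely, Lemma~\ref{lem:mirror} with $\eta=D=0$ gives $a_1(S)=a_j(S)$ for all $j$ and all prefixes $S$ of $\sigma_1$. By taking differences, every agent receives each prize with probability $1/n$. Hence she receives a blank of each category with probability $1-1/n$.

Let $H$ be an initial segment of the blanks of one category. The upper set of $i$ that ends with $H$ consists of $H$, all prizes, and all blanks of some other categories. Thus $\pi_i(H)\ge\pi_j(H)$ for all $i,j$, and equality follows by exchanging $i$ and $j$. Taking differences shows that each blank is divided equally as well.

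For the second statement, let $r=n$, let $\sigma_i$ start with category $i$, and give agent $i$ the threshold utility of $\{g_i\}$. The required assignment gives her $g_i$ and one blank from every other category.
\end{proof}

The factor $n$ is the largest possible, since a complete sd-envy-free lottery gives agent $i$ expected utility at least $u_i(E)/n$.

\subsection{Ex post envy}
We now prove the lower bound that matches Theorem~\ref{thm:upper}. It holds even for weak EF$k$, the notion for which Theorem~\ref{thm:cardinal} attains $k=3$. The lottery may depend on the utilities.

\begin{theorem}\label{thm:lower}
For every $n\ge400$, there is a mirrored profile with consistent additive utilities that has the following property. If a lottery is $\eta$-sd-envy-free, is ex post weakly EF$k$, and leaves $D$ items unassigned in expectation, then
\[
k+\eta+\frac Dn\ \ge\ \frac{\sqrt{\lfloor n/400\rfloor}}{384}.
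\]
\end{theorem}

Put $q=\lfloor n/2\rfloor$, $s=\lfloor n/400\rfloor$, and $\theta=q/n$. Then $q\ge200s$ and $1/3\le\theta\le1/2$. We first choose sign vectors for which every small bundle is unbalanced in many directions.

\begin{lemma}\label{lem:signs}
There are $\xi^1,\dots,\xi^q\in\{-1,1\}^s$ such that every $z\in\mathbb Z_{\ge0}^s$ with $z([s])\le s$ satisfies $|\langle\xi^\ell,z-\theta\mathbf1\rangle|\ge\sqrt s/6$ for at least $q/8$ indices $\ell$.
\end{lemma}
\begin{proof}
Fix $z$ and put $y=z-\theta\mathbf1$. Every coordinate of $y$ has absolute value at least $1/3$, so $\|y\|_2\ge\sqrt s/3$. For a uniform sign vector $\xi$, the variable $Z=\langle\xi,y\rangle^2$ satisfies $\E[Z]=\|y\|_2^2$ and $\E[Z^2]\le3\|y\|_2^4$. The Paley--Zygmund inequality gives
\[
\Pr\bigl[\,|\langle\xi,y\rangle|\ge\sqrt s/6\,\bigr]\ge\Pr\bigl[Z\ge\E[Z]/4\bigr]\ge3/16.
\]
Choose $\xi^1,\dots,\xi^q$ independently. By Hoeffding's inequality, the conclusion fails for $z$ with probability at most $\exp(-q/128)$. There are $\binom{2s}{s}\le4^s$ choices of $z$, and $4^s\exp(-q/128)<1$ because $200/128>\ln4$.
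\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Create $s$ kinds of categories, with $q$ categories of each kind. For $\ell\in[q]$, let $T_{2\ell-1}$ and $T_{2\ell}$ be the sets of kinds on which $\xi^\ell$ is positive and negative, respectively. For $i\le2q$, let $\sigma_i$ list first the categories whose kinds lie in $T_i$. Give agent $i$ the threshold utility of the prizes of these categories. If $n$ is odd, choose the ordering and a consistent utility of the last agent arbitrarily.

\paragraph{A bound for each outcome.}
Fix an assignment with $d$ unassigned items. Let $z_j\in\mathbb Z_{\ge0}^s$ count the prizes of each kind in $A_j$. Put $y_j=z_j-\theta\mathbf1$ and $M_i=\max_jy_j(T_i)$. For every $T\subseteq[s]$, we have $\sum_jy_j(T)\ge-d$. Hence $M_i\ge-d/n$ for all $i$, and some agent $j$ satisfies $y_j([s])\ge-d/n$. Fix this $j$.

We claim that at least $q/8$ indices $\ell$ satisfy
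\begin{equation}\label{eq:good}
M_{2\ell-1}+M_{2\ell}\ge\frac{\sqrt s}{12}-\frac{2d}n.
\end{equation}
If $z_j([s])>s$, then $M_{2\ell-1}+M_{2\ell}\ge y_j([s])>s/2$ for every $\ell$. Otherwise, Lemma~\ref{lem:signs} provides at least $q/8$ indices for which
\[
\max\{y_j(T_{2\ell-1}),\,y_j(T_{2\ell})\}
=\frac{y_j([s])+|\langle\xi^\ell,y_j\rangle|}2
\ge\frac{\sqrt s}{12}-\frac d{2n}.
\]
One of $M_{2\ell-1}$ and $M_{2\ell}$ is at least this large, and the other is at least $-d/n$. This proves \eqref{eq:good}. For all remaining indices, the sum is at least $-2d/n$. Therefore
\begin{equation}\label{eq:average}
\frac1{2q}\sum_{i=1}^{2q}M_i\ge\frac{\sqrt s}{192}-\frac dn.
\end{equation}

\paragraph{Taking expectations.}
By \eqref{eq:average}, some agent $i\le2q$ has $\E[M_i]\ge\sqrt s/192-D/n$. Apply Lemma~\ref{lem:mirror} to her prefix of $q|T_i|$ categories. It gives $\E[y_i(T_i)]\le D/n+2\eta$. By \eqref{eq:count}, every outcome satisfies $M_i-y_i(T_i)\le2k$. Combining these inequalities yields
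\[
2k\ge\frac{\sqrt s}{192}-\frac{2D}n-2\eta.\qedhere
\]
\end{proof}

\subsection{Ordinal mechanisms}
The lottery in Theorem~\ref{thm:upper} is built from the utilities. A mechanism that sees only rankings must return outcomes that are fair for all consistent utilities at once. This is connected with the discrepancy of permutations.

\begin{proposition}[Newman, Neiman, and Nikolov~\cite{NNN}]\label{prop:nnn}
For every $\ell\ge1$, there are three orderings of $[3^\ell]$ such that every $\chi\colon[3^\ell]\to\{-1,1\}$ satisfies $|\chi(S)|\ge\ell/3$ for some prefix $S$ of one of them.
\end{proposition}

\begin{theorem}\label{thm:ordinal}
For every $\ell\ge1$, there is a profile with four agents and $3^\ell$ categories on which a complete assignment can be EF$k$ for all consistent utilities only if $k\ge\ell/18$.
\end{theorem}
\begin{proof}
Take the mirrored profile with $\sigma_1,\sigma_2,\sigma_3$ from Proposition~\ref{prop:nnn} and an arbitrary $\sigma_4$. By \eqref{eq:count}, such an assignment is $k$-sd-envy-free when viewed as a lottery. By Lemma~\ref{lem:mirror}, the four numbers $a_j(S)$ lie in an interval of length $3k$ whenever $S$ is a prefix of some $\sigma_i$. Put $\chi(c)=1$ if $g_c\in A_1\cup A_2$, and $\chi(c)=-1$ otherwise. Then
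\[
|\chi(S)|=|a_1(S)+a_2(S)-a_3(S)-a_4(S)|\le6k
\]
for every such prefix. Hence $6k\ge\ell/3$.
\end{proof}

\subsection{Three agents and two categories}
For $k=1$, the incompatibility appears with only six items. The same example shows that the ex post guarantee in Theorem~\ref{thm:cardinal}(i) cannot be improved to EF1.

\begin{theorem}\label{thm:three}
For three agents and two categories, a complete ex post EF1 lottery may fail to exist under either of the following requirements:
\begin{enumerate}
\item[(i)] sd-envy-freeness, with additive utilities;
\item[(ii)] envy-freeness, with one monotone submodular valuation and two additive valuations.
\end{enumerate}
\end{theorem}
\begin{proof}
The categories are $\{g,z,z'\}$ and $\{a,b,c\}$. Among single items, everybody ranks $g$ first and $z,z'$ last, and
\[
a\succ_1b\succ_1c,\qquad a\succ_2c\succ_2b,\qquad b\succ_3a\succ_3c.
\]
For (i), each agent has utilities $100,3,2,1,0.2,0.1$ in the order of her ranking. For (ii), agents 2 and 3 keep these utilities, except that $z$ and $z'$ are worthless. Agent 1 has the monotone submodular valuation
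\[
v_1(S)=\max\{22\cdot\mathbf1[g\in S],\ 16\cdot\mathbf1[c\in S]\}
+20\cdot\mathbf1[a\in S]+17\cdot\mathbf1[b\in S].
\]

Suppose that the holder of $g$ also receives $x\in\{a,b,c\}$. In both instances, EF1 requires each other agent to prefer her own item of $\{a,b,c\}$ to $x$. This excludes $x=a$. If $x=b$, the holder must be agent 3, and agent 1 must receive $a$. If $x=c$, agent 2 must either hold $g$ or receive $a$. Omitting $z$ and $z'$, only the five assignments below remain. The last four columns refer to instance (ii), with $\delta_{ij}=v_i(A_i)-v_i(A_j)$.
\[
\begin{array}{c|ccc|rrr|r}
&A_1&A_2&A_3&\delta_{12}&\delta_{13}&\delta_{31}&20\delta_{12}+10\delta_{13}+\delta_{31}\\\hline
1&gc&a&b&2&5&-98&-8\\
2&a&gc&b&-2&3&1&-9\\
3&b&gc&a&-5&-3&-1&-131\\
4&b&a&gc&-3&-5&98&-12\\
5&a&c&gb&4&-19&101&-9
\end{array}
\]
An envy-free lottery would give the last column a nonnegative expectation. This proves (ii).

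For (i), let $p_t$ be the probability of row $t$ in an sd-envy-free lottery. Each agent receives $g$ with probability $1/3$, so $p_1=1/3$. The upper set $\{g,a,b\}$ of agent 1 gives $\pi_{3c}\ge\pi_{1c}$, that is, $p_4\ge p_1$. Hence $\pi_{2a}=p_1+p_4\ge2/3>\pi_{1a}$. This violates the condition for the upper set $\{g,a\}$ of agent 1.
\end{proof}

Three questions remain open. We do not know whether Theorem~\ref{thm:upper} holds for all matroids, or whether Theorem~\ref{thm:cardinal}(i) holds for all $n$ with some absolute constant. We also do not know whether, under category constraints, envy-freeness and ex post EF1 are compatible for complete lotteries when all valuations are additive.

\end{document}
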